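\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\step}[1]{\par\smallskip\noindent\fbox{#1}\ }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[Braid monoids of $J$-reflection groups and gluing of lattices]{Garside structures on braid groups of $J$-reflection groups by gluing of lattices}
\author{Claude}
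\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haladjian attached to each $J$-reflection group a braid group and two monoids, called classical and dual, and showed that these monoids are Garside. We give a short proof which treats all of them at once. The braid group is an amalgam of two free abelian groups of rank at most two, and its Cayley graph is a tree of grids glued along chains. Gluing two lattices along a chain which is unbounded in both gives a lattice, and the theorem follows, with no word reversing and no cube condition to check. The same amalgam gives the isomorphism type and the center of the braid group.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The braid group of an irreducible complex reflection group of rank two can be read from the presentation of Brou\'e, Malle and Rouquier by forgetting the torsion relations (see \cite{Bannai,BMR}). Achar and Aubert \cite{AA} placed these reflection groups in a larger family, the $J$-groups. Following Gobet's work on toric reflection groups \cite{Gobet}, Haladjian \cite{H1} singled out the \emph{$J$-reflection groups} $W_b^c(k,bn,cm)$, whose parameters are positive integers with $k,bn,cm\geq 2$ and $n,m$ coprime. In \cite{H2}, he attached to each of them a braid group and two monoids, which we now describe. To \emph{erase} a letter from a presentation is to delete it from the generators and from every word, that is, to set it equal to $1$.

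\begin{definition}[{\cite[Sections 3.1 and 4.1]{H2}}]\label{DefClassical}
Let $n,m\in\N^*$ be coprime and write $m=qn+r$ with $1\leq r\leq n$.\footnote{In \cite{H2} one has $0\leq r<n$. The conventions differ only for $n=1$, where both give the relations $z\delta=\delta z$ and $x_1yz\delta^{m-1}=yz\delta^{m-1}x_1$.} Put $\delta=x_1\cdots x_ny$. The group $\B_*^*(n,m)$ has generators $x_1,\dots,x_n,y,z$. Its relations say that $z\delta=\delta z$ and that, within each of the following two lists, all the words are equal:
\begin{equation}\label{Classical}
\begin{aligned}
&x_i\cdots x_nyz\delta^{q-1}x_1\cdots x_{i+r-1} &&(1\leq i\leq n-r+1),\\
&x_i\cdots x_nyz\delta^{q}x_1\cdots x_{i+r-n-1} &&(n-r+1\leq i\leq n+1).
\end{aligned}
\end{equation}
Erasing $z$, $y$, or both gives $\B_*(n,m)$, $\B^*(n,m)$ and $\B(n,m)$ respectively. The \textbf{braid group} $\B(W)$ of $W=W_b^c(k,bn,cm)$ is obtained by erasing $y$ if $b=1$ and $z$ if $c=1$. The conjugates of its generators are its \textbf{braid reflections}.

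For $n\leq m$ the relations are positive. The four presentations then define the \textbf{classical monoids} $\M_*^*(n,m)$, $\M_*(n,m)$, $\M^*(n,m)$ and $\M(n,m)$.
\end{definition}

\begin{definition}[{\cite[Sections 4.2 and 4.3]{H2}}]\label{DefDual}
Let $n\leq m$ be coprime. The monoid $\D_*^*(n,m)$ has generators $x_1,\dots,x_m,y,z_1,\dots,z_m$. Its relations say that $z_ix_i=x_iz_{i+1}$ for $1\leq i<m$, that $z_mx_my=x_myz_1$, and that, within each of the following two lists, all the words are equal:
\begin{equation}\label{Dual}
\begin{aligned}
&z_ix_i\cdots x_{i+n-1}\quad (1\leq i\leq m-n+1),\\
&z_ix_i\cdots x_myx_1\cdots x_{i+n-m-1}\quad (m-n+1\leq i\leq m),\qquad yz_1x_1\cdots x_n.
\end{aligned}
\end{equation}
Erasing $y$, all the $z_i$, or both gives $\D_*(n,m)$, $\D^*(n,m)$ and $\D(n,m)$ respectively. These four monoids are the \textbf{dual monoids}.
\end{definition}

Our main purpose is to give a short proof of the following theorem.

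\begin{theorem}[{\cite[Theorems 6.1 and 7.1, Proposition 1.13]{H2}}]\label{Main}
Let $n\leq m$ be coprime positive integers. The four classical monoids and the four dual monoids are Garside. The group of fractions of each is isomorphic to the group of Definition \ref{DefClassical} which carries the same stars.
\end{theorem}

The first step of the proof also gives the results of \cite{H2} on the groups themselves.

\begin{theorem}[{\cite[Theorems 1.8 and 1.9]{H2}}]\label{Groups}
Let $W=W_b^c(k,bn,cm)$.
\begin{enumerate}
\item[(i)] If $W$ has one conjugacy class of reflecting hyperplanes, $\B(W)$ is the group of the $(n,m)$-torus knot. If it has two, $\B(W)$ is the dihedral Artin group $\langle s,t\mid (st)^d=(ts)^d\rangle$, where $d=m$ if $c=1$ and $d=n$ if $b=1$. If it has three, $\B(W)$ is the circular group $G(3,3)=\langle s,t,u\mid stu=tus=ust\rangle$.
\item[(ii)] The center of $\B(W)$ is infinite cyclic, generated by $\delta^mz^n$, and its image in $W$ is the center of $W$.
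\item[(iii)] If two $J$-reflection groups are isomorphic in reflection, there is an isomorphism between their braid groups which preserves braid reflections.
\end{enumerate}
\end{theorem}

Several cases of Theorem \ref{Main} are older. The monoids $\M(n,m)$ and $\D(n,m)$ are those of Dehornoy and Paris \cite[Example 5]{DP}, and $\D_*(1,m)$ is a dual monoid of Bessis \cite{Bessis}. The only proof of the general statement that we know is the one in \cite{H2}. It enlarges the presentations of $\M_*^*(n,m)$, of $\D_*^*(n,m)$ and of their opposite monoids to five complemented presentations, and applies Dehornoy's cube criterion to each. One of these verifications is carried out in twenty cases, and the details of the other four are deferred to the author's thesis. The monoids with erased letters are then handled one by one with a criterion for quotients. Theorem \ref{Groups} is proved there by computing with explicit pairs of inverse morphisms.

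We argue in the group instead. All eight monoids are instances of a single presentation. After eliminating generators, the corresponding group becomes
\[
\langle \delta,z\mid \delta z=z\delta\rangle\ \underset{\delta^mz^n=v^ny^m}{*}\ \langle v,y\mid vy=yv\rangle ,
\]
from which Theorem \ref{Groups} is easily read. Each factor preserves a grid in the Cayley graph, and the translates of the two grids are glued along chains according to the Bass--Serre tree. An elementary gluing lemma shows at the same time that the monoid embeds in the group and that it orders the group as a lattice. Right-divisibility then needs no separate treatment, since inversion exchanges it with left-divisibility.

The closest earlier work on the method is that of Picantin \cite[Theorem 3.2]{Picantin}, who proved that an amalgam of two Garside monoids over roots of Garside elements is Garside. His proof already compares the two factors through the chain of powers of the amalgamated element. For the amalgam above, his theorem provides a Garside monoid generated by $\delta,z,v,y$, rather than the monoids of Theorem \ref{Main}. Our chains are finer than chains of powers, and we glue subgraphs rather than submonoids. The gluing of lattices goes back to Hall and Dilworth \cite{HD}, and the description of Garside groups as groups with a one-sided invariant lattice order is developed by Rump \cite{Rump}. Finally, the amalgam is the analogue of the classical splitting of a torus knot group along the torus (see \cite[Chapter 3.E]{BZH}); the braid groups are indeed link groups, as shown in \cite{H3}.

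Section \ref{SecBackground} lists the results that we quote, none of which comes from \cite{H2}. Section \ref{SecPres} introduces the common presentation. Theorem \ref{Groups} is proved in Section \ref{SecGroups}, and Theorem \ref{Main} in Section \ref{SecGarside}.

\section{\texorpdfstring{$J$-reflection groups, Garside monoids and amalgams}{J-reflection groups, Garside monoids and amalgams}}\label{SecBackground}

The following facts about $W$ are also taken as input in \cite{H2}. We need them only to phrase Theorem \ref{Groups} in terms of $W$, and they play no role in Theorem \ref{Main}.

\begin{theorem}[{\cite[Theorems 2.29, 2.52 and 3.11, Proposition 3.3, Corollary 3.5]{H1}}]\label{Input}
The group $W=W_b^c(k,bn,cm)$ is the quotient of $\B_*^*(n,m)$ by the relations $x_i^k=y^b=z^c=1$. Its center is generated by $\delta^mz^n$. Its number of conjugacy classes of reflecting hyperplanes is $3$ minus the number of parameters among $b,c$ which equal $1$. Two $J$-reflection groups are isomorphic in reflection exactly when they have the same multiset $\{(k,1),(bn,n),(cm,m)\}$.
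\end{theorem}

\begin{definition}[see \cite{Foundations}]
A monoid $M$ is \textbf{Garside} if it satisfies four conditions. It is cancellative. There is a map $\lambda\colon M\to\N$, vanishing only at $1$, with $\lambda(ab)\geq\lambda(a)+\lambda(b)$. Left- and right-divisibility are lattice orders. Some element of $M$, called a \textbf{Garside element}, has the same left- and right-divisors, and these are finite in number and generate $M$.
\end{definition}

\begin{theorem}[{\cite[Chapter I, \S1.2 and \S4.1]{Serre}}]\label{BassSerre}
Let $G=A*_DB$ be an amalgam of groups. Then $A$ and $B$ embed in $G$, and $A\cap B=D$. The graph with vertex set $G/A\sqcup G/B$, in which $gA$ is adjacent to $gB$ for every $g\in G$, is a tree.
\end{theorem}

We shall also use that a free product of two non-trivial groups has trivial center.

\section{A common presentation for the classical and dual monoids}\label{SecPres}

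From now on $n,m$ are coprime positive integers, in either order, and $m=qn+r$ with $1\leq r\leq n$. The idea of this section is that the words in \eqref{Classical} and \eqref{Dual} are subwords of a periodic word, with one letter $z$ inserted.

\begin{notation}
Call $S\subset\Z$ \textbf{admissible} if $1\in S$, $S+n=S$, and any $m$ consecutive integers include an element of $S$. Thus $\Z$ is always admissible, and $1+n\Z$ is admissible when $n\leq m$. Fix such a set. Take letters $x_i$ $(i\in\Z)$ and $z_j$ $(j\in S)$, with indices read modulo $n$, and two more letters $y$ and $w$. Put
\[
\xi_i=\begin{cases}x_iy&\text{if } n\mid i,\\ x_i&\text{otherwise,}\end{cases}
\qquad\qquad \delta=\xi_1\cdots\xi_n,\qquad\qquad z=z_1 .
\]
For $i\in\Z$, let $u_i$ be the word $\xi_i\cdots\xi_{i+m-2}\,x_{i+m-1}$ with $z_j$ inserted just before $x_j$, where $j$ is the least element of $S$ with $j\geq i$. Note that $u_{i+n}=u_i$.

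In the free group on $x_1,\dots,x_n,y$, define $p_k$ for $k\in\Z$ by $p_0=1$ and $p_k=p_{k-1}\xi_k$. Note that $p_{k+n}=\delta p_k$.
\end{notation}

\begin{definition}
The monoid $M_S(n,m)$ and the group $G_S(n,m)$ are generated by the letters $x_i,z_j,y,w$, with relations
\begin{align}
&z_j\,\xi_j\cdots\xi_{j'-1}=\xi_j\cdots\xi_{j'-1}\,z_{j'}\quad\text{for $j<j'$ consecutive in $S$},\tag{R1}\label{R1}\\
&u_i=w\quad(1\leq i\leq n-r+1),\qquad u_i=wy\quad(n-r+2\leq i\leq n),\tag{R2}\label{R2}\\
&wy=yw.\tag{R3}\label{R3}
\end{align}
\end{definition}

\begin{lemma}\label{Identify}
If $n\leq m$, then $\M_*^*(n,m)=M_{1+n\Z}(n,m)$ and $\D_*^*(n,m)=M_\Z(m,n)$. For all coprime $n,m$ and all admissible $S$, we have $\B_*^*(n,m)=G_S(n,m)$.
\end{lemma}

\begin{proof}
Eliminating $w=u_1$ turns \eqref{R2} and \eqref{R3} into
\begin{equation}\label{Lists}
u_1=\dots=u_{n-r+1},\qquad\qquad u_{n-r+1}\,y=u_{n-r+2}=\dots=u_n=y\,u_1 .
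\end{equation}
For $M_{1+n\Z}(n,m)$, relation \eqref{R1} is $z\delta=\delta z$. Modulo this relation, the two lists \eqref{Classical} are the two lists \eqref{Lists}, term by term (for $n=1$ the first list has one term and imposes nothing). For $M_\Z(m,n)$, the relations \eqref{R1} are the first relations of Definition \ref{DefDual}, and \eqref{Lists} is literally \eqref{Dual}.

In a group, \eqref{R1} says that $p_{j-1}z_jp_{j-1}^{-1}$ does not depend on $j\in S$. This amounts to
\begin{equation}\label{zj}
z\delta=\delta z,\qquad z_j=p_{j-1}^{-1}zp_{j-1}\quad(j\in S).
\end{equation}
We may therefore eliminate the $z_j$ other than $z$, keeping only the relation $z\delta=\delta z$, and we get
\begin{equation}\label{ui}
u_{k+1}=p_k^{-1}\,z\,p_{k+m-1}\,x_{k+m}\quad(k\in\Z).
\end{equation}
Since $x_i\cdots x_nyz=p_{i-1}^{-1}z\delta$ for $1\leq i\leq n$, the lists \eqref{Classical} and \eqref{Lists} again agree term by term.
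\end{proof}

\begin{notation}\label{Convention}
In the rest of the article, $M$ denotes $M_S(n,m)$, or one of the three monoids obtained from it by erasing $y$, all the $z_j$, or both. The group with the same presentation is denoted by $G$. An erased letter is read as $1$ in every formula.
\end{notation}

\begin{remark}\label{Degrees}
For $1\leq i\leq n$, the word $u_i$ contains $m$ letters $x$ and one letter $z$. It contains $q$ letters $y$ if $i\leq n-r+1$, and $q+1$ otherwise. Hence, if $w$ is counted as $u_1$, the relations preserve the number of letters of each of the three kinds. These numbers define morphisms $|\cdot|_x,|\cdot|_y,|\cdot|_z\colon G\to\Z$. Their sum $\lambda$ is positive on every generator.
\end{remark}

\section{The isomorphism type and the center of the braid groups}\label{SecGroups}

In this section we split $G$ as an amalgam and deduce Theorem \ref{Groups}. Put
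\[
v=wy^{-q},\qquad A=\langle\delta,z\rangle,\qquad B=\langle v,y\rangle=\langle w,y\rangle,\qquad \Delta=\delta^mz^n .
\]

\begin{proposition}\label{Amalgam}
The group $G$ has the presentation
\begin{equation}\label{Short}
\langle\,\delta,z,v,y\mid \delta z=z\delta,\ \ vy=yv,\ \ \delta^mz^n=v^ny^m\,\rangle .
\end{equation}
Thus $G=A*_{\langle\Delta\rangle}B$, where $A$ and $B$ are free abelian on the non-erased letters among $\delta,z$ and among $w,y$. The element $\Delta=w^ny^r$ is central.
\end{proposition}

\begin{proof}
It suffices to treat the case where nothing is erased, and then pass to quotients. Eliminate the $z_j$ by \eqref{zj}, and replace the generator $w$ by $v$. Then \eqref{R1} and \eqref{R3} become the first two relations of \eqref{Short}.

Put $\bar p_k=p_ky^{-\lfloor k/n\rfloor}$. The elements $\bar p_1,\dots,\bar p_{n-1},\delta,y$ form a basis of the free group on $x_1,\dots,x_n,y$. So we may replace the generators $x_i$ by $\delta$ and the $\bar p_k$ $(k\in\Z)$, with the relations
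\begin{equation}\label{ShiftN}
\bar p_0=1,\qquad \bar p_{k+n}=\delta\,\bar p_k\,y^{-1}\quad(k\in\Z).
\end{equation}

Let $0\leq k<n$. By \eqref{ui}, the element $p_k^{-1}zp_{k+m}$ is $u_{k+1}y$ if $k=n-r$, and $u_{k+1}$ otherwise. Thus \eqref{R2} says that it equals $w$ for $k<n-r$ and $wy$ for $k\geq n-r$. In both cases this is $vy^{\lfloor(k+m)/n\rfloor}$, so \eqref{R2} reads
\begin{equation}\label{ShiftM}
\bar p_{k+m}=z^{-1}\,\bar p_k\,v
\end{equation}
for $0\leq k<n$. By \eqref{ShiftN} and the two commutation relations, this is equivalent to \eqref{ShiftM} for all $k\in\Z$. In turn, \eqref{ShiftN} and \eqref{ShiftM} together are equivalent to
\begin{equation}\label{Solved}
\bar p_{\alpha n+\beta m}=\delta^\alpha z^{-\beta}\,v^\beta y^{-\alpha}\quad(\alpha,\beta\in\Z).
\end{equation}
Every integer is of the form $\alpha n+\beta m$, and $(\alpha,\beta)$ is unique up to a multiple of $(m,-n)$. Hence \eqref{Solved} eliminates all the $\bar p_k$ and leaves the single relation $\delta^mz^nv^{-n}y^{-m}=1$. This proves \eqref{Short}. The rest follows from Theorem \ref{BassSerre} and the equality $v^ny^m=w^ny^r$.
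\end{proof}

\begin{proposition}\label{Swap}
There is an isomorphism $\B_*^*(n,m)\to\B_*^*(m,n)$ which exchanges $y$ and $z$ and preserves braid reflections. It induces isomorphisms $\B_*(n,m)\cong\B^*(m,n)$, $\B^*(n,m)\cong\B_*(m,n)$ and $\B(n,m)\cong\B(m,n)$.
\end{proposition}

\begin{proof}
Denote elements of $\B_*^*(m,n)$ with primes. By \eqref{Short}, sending $(\delta,z,v,y)$ to $(v',y',\delta',z')$ defines an isomorphism. Choose $\alpha,\beta$ with $\alpha n+\beta m=1$. Since $x_1=\bar p_1$, equation \eqref{Solved} gives
\[
x_1=(\delta^\alpha z^{-\beta})(v^\beta y^{-\alpha}),\qquad x_1'=(\delta'^{\,\beta}z'^{\,-\alpha})(v'^{\,\alpha}y'^{\,-\beta}).
\]
So $x_1$ is sent to a conjugate of $x_1'$. It remains to see that all the $x_k$ are conjugate. The element $\bar p_{k-1}^{\,-1}\bar p_k$ is conjugate to $x_k$ by a power of $y$, and by \eqref{ShiftM} conjugating it by $v$ replaces $k$ with $k+m$. As $m$ generates $\Z/n\Z$, the claim follows.
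\end{proof}

\begin{proof}[Proof of Theorem \ref{Groups}]
Let $G=\B(W)$. By Theorem \ref{Input}, $W$ has three, two or one conjugacy classes of reflecting hyperplanes according as none, one or both of $y,z$ are erased.

\step{(i)} Since $n$ and $m$ are coprime, $\Delta$ belongs to a basis $(\Delta,s)$ of $A$ when $z$ is not erased, and to a basis $(\Delta,t)$ of $B$ when $y$ is not erased. If nothing is erased, $G$ is generated by $s,t,\Delta$, subject only to $\Delta$ being central. Writing $\Delta=stu$ gives $G(3,3)$. If only $z$ is erased, then $G=\langle\delta,t\mid\delta^mt=t\delta^m\rangle$, and writing $\delta=ts$ turns the relation into $(ts)^m=(st)^m$. The case where only $y$ is erased is symmetric. If both are erased, $G=\langle\delta,v\mid\delta^m=v^n\rangle$ is the torus knot group.

\step{(ii)} We have $G/\langle\Delta\rangle=(A/\langle\Delta\rangle)*(B/\langle\Delta\rangle)$. The first factor is $\Z$, unless $c=1$, in which case it is $\Z/m\Z$ and $m\geq2$. Likewise the second factor is non-trivial. So this quotient has trivial center, and the center of $G$ is $\langle\Delta\rangle\cong\Z$. Its image is the center of $W$ by Theorem \ref{Input}.

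\step{(iii)} The multiset in Theorem \ref{Input} determines the unordered pair $\{n,m\}$. Moreover, it contains $(n,n)$ if and only if $b=1$, and $(m,m)$ if and only if $c=1$. Hence the two braid groups either have the same presentation, or are related by Proposition \ref{Swap}.
\end{proof}

\begin{remark}
In $\B(n,m)$, the formula $x_1=\delta^\alpha v^\beta$ with $\alpha n+\beta m=1$ is the usual expression for a meridian of the torus knot (see \cite[Chapter 3.E]{BZH}), so the $x_i$ are meridians. For the topological meaning of the generators in the other cases, which we do not discuss, see \cite{H3}.
\end{remark}

\section{The braid monoids are Garside}\label{SecGarside}

This section is devoted to the following statement, which contains Theorem \ref{Main}.

\begin{theorem}\label{General}
Let $M$ and $G$ be as in Notation \ref{Convention}. Then $M$ is a Garside monoid with Garside element $\Delta$ and group of fractions $G$.
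\end{theorem}

Let $\Gamma$ be the directed Cayley graph of $G$. It has an edge $g\to gs$ labelled $s$ for every $g\in G$ and every non-erased generator $s$ among the $x_i,z_j,y,w$. The group $G$ acts on $\Gamma$ by left multiplication, preserving labels. All paths in $\Gamma$ are directed. The \textbf{value} of a path is the product of its labels, \emph{taken in $M$}.

For a subgraph $X$, write $a\leq_Xb$ if $X$ contains a path from $a$ to $b$. Since $\lambda$ increases along edges, this is a partial order on the vertices of $X$.

\begin{definition}
A subgraph $X$ of $\Gamma$ is \textbf{good} if:
\begin{enumerate}
\item[(G1)] two paths in $X$ with the same ends have the same value;
\item[(G2)] the order $\leq_X$ is a lattice order;
\item[(G3)] $\Delta X=X$, and for all vertices $a,b$ of $X$ we have $a\leq_X\Delta^kb$ for some $k\in\Z$.
\end{enumerate}
Two subgraphs $X$ and $Y$ \textbf{meet along a seam} if their common vertices can be listed without repetition as $(c_i)_{i\in\Z}$ in such a way that, for each $i$, both $X$ and $Y$ contain a path from $c_i$ to $c_{i+1}$, and these two paths have the same value.
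\end{definition}

We shall build $\Gamma$ from good pieces, adding one at a time along a seam.

\subsection{Gluing along a seam}

\begin{lemma}\label{Gluing}
Let $X$ and $Y$ be good subgraphs which meet along a seam. Then $X\cup Y$ is good, and contains $X$ as a sublattice.
\end{lemma}

\begin{proof}
Put $Z=X\cup Y$, and let $C=\{c_i\}_{i\in\Z}$ be the set of common vertices.

\step{Paths with both ends on one side.} There is no path from $c_i$ to $c_j$ if $i>j$. If $i\leq j$, there are such paths in $X$ and in $Y$, and by (G1) they all have the same value. Consider now a path in $Z$ with both ends in $X$. Each maximal run of edges outside $X$ is a path in $Y$ with both ends in $C$. It can therefore be replaced by a path in $X$ of the same value. Hence (G1) holds for the paths of $Z$ with both ends in $X$, and $\leq_Z$ restricts to $\leq_X$. The same is true of $Y$. We write $\leq$ for all three orders.

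\step{Paths from one side to the other.} The chain $C$ is stable under $\Delta^{\pm1}$, because $X$ and $Y$ are. By (G3), every vertex $a$ of $Z$ thus lies between two elements of $C$. Let $\lceil a\rceil$ be the least element of $C$ with $a\leq\lceil a\rceil$.

A path from $a\in X$ to $b\in Y$ meets $C$ at some vertex $c$, and $\lceil a\rceil\leq c$. Its part from $a$ to $c$ has both ends in $X$, so it can be rerouted through $\lceil a\rceil$ without changing its value. The path is now made of a path from $a$ to $\lceil a\rceil$, with ends in $X$, and a path from $\lceil a\rceil$ to $b$, with ends in $Y$. By the first step, their values depend only on $a$ and $b$. Since $X$ and $Y$ play the same role, (G1) holds for $Z$. We have also shown that
\begin{equation}\label{Cross}
a\leq b\ \Longrightarrow\ \lceil a\rceil\leq b\qquad\text{if one of $a,b$ is in $X$ and the other is in $Y$.}
\end{equation}

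\step{Joins and meets.} Let $a,b\in X$, with join $e$ in $X$, and let $f$ be a common upper bound of $a,b$ in $Z$. If $f\in X$, then $e\leq f$. If $f\in Y$, then $e\leq\max(\lceil a\rceil,\lceil b\rceil)\leq f$ by \eqref{Cross}. So $e$ is the join of $a$ and $b$ in $Z$. The same argument applies to two vertices of $Y$.

Now let $a\in X$ and $b\in Y$. By symmetry we may assume $\lceil a\rceil\leq\lceil b\rceil$. Every common upper bound $f$ satisfies $\lceil a\rceil\leq f$: apply \eqref{Cross} to $a\leq f$ if $f\in Y$, and to $b\leq f$ if $f\in X$. So $\{a,b\}$ has the same upper bounds as $\{\lceil a\rceil,b\}$. The latter pair lies in $Y$, hence has a join in $Z$.

Meets are treated in the same way with all arrows reversed, using the greatest element of $C$ below a vertex. Thus $Z$ satisfies (G2) and $X$ is a sublattice.

\step{Condition (G3).} Clearly $\Delta Z=Z$. The relation ``$a\leq\Delta^kb$ for some $k$'' is therefore transitive. It holds on $X$ and on $Y$, which intersect, so it holds on $Z$.
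\end{proof}

\subsection{Two grids}

Let $L$ be the bi-infinite path in $\Gamma$ which passes through all the $p_k$ and spells $\xi_k$ between $p_{k-1}$ and $p_k$. Let $P$ be the subgraph formed by the rows $z^hL$ $(h\in\Z)$ and the edges
\[
z^hp_{j-1}\xrightarrow{\ z_j\ }z^{h+1}p_{j-1}\qquad(h\in\Z,\ j\in S),
\]
which exist by \eqref{zj}. If the $z_j$ are erased, $P$ is just $L$. Let $Q$ be the subgraph with vertex set $B$ and with all the edges labelled $w$ or $y$ between these vertices. Then $P$ is stable under $A$, and $Q$ is stable under $B$. See Figure \ref{Grids}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\foreach \h in {0,1,2} {\draw[gray] (0,\h)--(9,\h);}
\foreach \t in {0,3,6,9} {\draw[gray] (\t,0)--(\t,2);}
\foreach \h in {0,1,2} {\foreach \t in {0,...,9} {\fill[gray] (\t,\h) circle (1.2pt);}}
\foreach \t in {0,3,6} {
  \node[below] at (\t+.5,0) {$x_1$};
  \node[below] at (\t+1.5,0) {$x_2$};
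  \node[below] at (\t+2.5,0) {$y$};}
\node[left] at (0,.5) {$z$}; \node[left] at (0,1.5) {$z$};
\draw[very thick] (0,0)--(0,1)--(6,1)--(6,2)--(9,2);
\foreach \t/\h in {0/0,4/1,8/2,9/2} {\fill (\t,\h) circle (3pt);}
\node[below left] at (0,0) {$1$}; \node[above right] at (9,2) {$\Delta$};
\node at (4.5,2.5) {$P$};
\draw[gray] (11,0) grid (13,1);
\draw[very thick] (11,0)--(13,0)--(13,1);
\foreach \t/\h in {11/0,12/0,13/0,13/1} {\fill (\t,\h) circle (3pt);}
\node[below] at (11.5,0) {$w$}; \node[below] at (12.5,0) {$w$};
\node[right] at (13,.5) {$y$};
\node[below left] at (11,0) {$1$}; \node[above right] at (13,1) {$\Delta$};
\node at (12,2.5) {$Q$};
\end{tikzpicture}
\caption{The two grids for $\M_*^*(2,3)$, between $1$ and $\Delta$. Edges point right or up. The large dots are the vertices of the seam.}\label{Grids}
\end{figure}

\begin{lemma}\label{GridsGood}
The subgraphs $P$ and $Q$ are good.
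\end{lemma}

\begin{proof}
If the $z_j$ are erased, $P$ is a line which $\Delta$ translates forwards, so it is good. The same holds for $Q$ if $y$ is erased.

Otherwise, identify the vertices of $P$ with $\Z^2$ by $g\mapsto(|g|_x+|g|_y,|g|_z)$, and those of $Q$ by $w^ty^h\mapsto(t,h)$. In both cases the edges are the $(t,h)\to(t+1,h)$ for all $t$, and the $(t,h)\to(t,h+1)$ for $t$ in a non-empty periodic set $K$. The two ways around a cell of this grid spell the two sides of a relation \eqref{R1} or \eqref{R3}. Let $t^+$ be the least element of $K$ with $t\leq t^+$.

Using the cells, a path starting at $(t,h)$ can be changed, without changing its value, into the unique path with the same ends whose vertical edges all lie in column $t^+$. This gives (G1). Next, $(t,h)\leq(t',h')$ holds exactly when
\[
h=h'\text{ and }t\leq t',\qquad\text{or}\qquad h<h'\text{ and }t^+\leq t'.
\]
Two vertices in one row are comparable. If $h<h'$, then $(t,h)$ and $(t^+,h')$ have the same upper bounds in the rows of height at least $h'$. So the join of $(t,h)$ and $(t',h')$ is $(\max(t^+,t'),h')$. Meets are symmetric, which gives (G2). Finally, $\Delta=\delta^mz^n=w^ny^r$ acts on either grid as a translation with two positive coordinates, which gives (G3).
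\end{proof}

\begin{lemma}\label{Seam}
The subgraphs $P$ and $Q$ meet along a seam. If $C$ is the set of their common vertices, the vertex set of $P$ is $AC$.
\end{lemma}

\begin{proof}
Put $d_h=z^hp_{hm}$ for $h\in\Z$. Starting from $d_h$, the graph $P$ contains a path spelling $u_{hm+1}$. If $n\nmid h+1$, this path ends at $d_{h+1}$. If $n\mid h+1$, it ends at $d_{h+1}y^{-1}$, from where an edge of $P$ labelled $y$ leads to $d_{h+1}$ (this last step is omitted if $y$ is erased). These steps link up the set
\[
C=\{d_h\mid h\in\Z\}\cup\{d_hy^{-1}\mid h\in n\Z\}
\]
into a bi-infinite chain. By \eqref{R2}, each step has value $w$, $wy$ or $y$. Since $d_0=1$, it follows that $C\subset B$, and that each step is matched by a path in $Q$ with the same value.

Every vertex of $P$ is an $A$-translate of $y^{-1}$ or of some $p_k$, where $k$ only matters modulo $n$. As $hm$ takes all values modulo $n$, the vertex set of $P$ is $AC$. Finally, $\Delta d_h=d_{h+n}$, so $C$ is stable under $\langle\Delta\rangle=A\cap B$. As $C\subset B$, the set of common vertices of $P$ and $Q$ is $AC\cap B=(A\cap B)C=C$.
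\end{proof}

\subsection{\texorpdfstring{The monoid $M$ is Garside}{The monoid M is Garside}}

\begin{proposition}\label{Whole}
The graph $\Gamma$ satisfies \textup{(G1)} and \textup{(G2)}.
\end{proposition}

\begin{proof}
Let $T$ be the tree of the amalgam $G=A*_{\langle\Delta\rangle}B$, as in Theorem \ref{BassSerre}. Call $gP$ the \emph{sheet} of the vertex $gA$, and $gQ$ the sheet of the vertex $gB$. The sheets cover $\Gamma$, since each generator labels an edge of $P$ or $Q$. As $\Delta$ is central, Lemmas \ref{GridsGood} and \ref{Seam} show that every sheet is good, and that the sheets of two adjacent vertices meet along a seam.

For $a\in G$, the vertices of $T$ whose sheets contain $a$ span a subtree. Indeed, the only translate of $Q$ containing $a$ is the sheet of $aB$. If $a$ lies in $gP$, then $a=g\alpha c$ with $\alpha\in A$ and $c\in C\subset B$, so $gA=g\alpha A$ is adjacent to $g\alpha B=aB$.

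As $T$ is countable, we can list its vertices as $\tau_0,\tau_1,\dots$ so that each initial segment spans a subtree. Let $Y_j$ be the sheet of $\tau_j$, and put $X_j=Y_0\cup\dots\cup Y_j$. The vertex $\tau_{j+1}$ has a unique earlier neighbour $\tau_i$, and $\tau_i$ separates it from all other earlier vertices. By the previous paragraph, any vertex common to $Y_{j+1}$ and $X_j$ lies in $Y_i$. So $X_j$ and $Y_{j+1}$ meet along a seam. By Lemma \ref{Gluing} and induction, every $X_j$ is good and is a sublattice of $X_{j+1}$. Any finite set of paths in $\Gamma$ lies in some $X_j$, so (G1) and (G2) pass to the union $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
Two positive words which are equal in $G$ label paths in $\Gamma$ from $1$ to the same vertex. By (G1) they are equal in $M$. Hence $M$ embeds in $G$, and is cancellative. The morphism $\lambda$ of Remark \ref{Degrees} is the required length function.

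We now have $a\leq_\Gamma b$ if and only if $a^{-1}b\in M$, and this is a lattice order by (G2). Left-divisibility is its restriction to the sublattice $M=\{g\mid 1\leq_\Gamma g\}$. Moreover, $a$ right-divides $b$ if and only if $b^{-1}\leq_\Gamma a^{-1}$. So inversion identifies right-divisibility with the opposite of the order on the sublattice $M^{-1}=\{g\mid g\leq_\Gamma1\}$. Both divisibility orders are therefore lattice orders. Any $g\in G$ is a fraction, since $g=a(g^{-1}a)^{-1}$ for a common upper bound $a$ of $1$ and $g$.

Since $\Delta$ is central, $\Delta=ab$ implies $\Delta=ba$. Thus the left- and right-divisors of $\Delta$ coincide, and they include every letter of every word representing $\Delta$. They are finite in number because $\lambda$ is bounded on them. Finally, they include all the generators. Indeed, the $x_i$ and $y$ occur in $\delta^mz^n$, and $w$ occurs in $w^ny^r$. For $j\in S$ with $1\leq j\leq n$, the letter $z_j$ occurs in $z\delta=\xi_1\cdots\xi_{j-1}z_j\xi_j\cdots\xi_n$, which divides $\Delta$.
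\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{Identify}, Theorem \ref{General} applies to the eight monoids. The groups of fractions of the classical monoids are the required ones by definition. Those of $\D_*^*(n,m)$, $\D_*(n,m)$, $\D^*(n,m)$ and $\D(n,m)$ are $\B_*^*(m,n)$, $\B^*(m,n)$, $\B_*(m,n)$ and $\B(m,n)$, which are the required ones by Proposition \ref{Swap}.
\end{proof}

\begin{remark}
Theorem \ref{Main} only uses the smallest and the largest periodic sets $S$. Theorem \ref{General} shows that every admissible $S$ gives a Garside structure on $\B_*^*(n,m)$. Its atoms are braid reflections, by \eqref{zj}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} P.~N. Achar and A.-M. Aubert, \emph{On rank 2 complex reflection groups}, Comm. Algebra \textbf{36} (2008), 2092--2132.

\bibitem{Bannai} E. Bannai, \emph{Fundamental groups of the spaces of regular orbits of the finite unitary reflection groups of dimension 2}, J. Math. Soc. Japan \textbf{28} (1976), 447--454.

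\bibitem{Bessis} D. Bessis, \emph{The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 647--683.

\bibitem{BMR} M. Brou\'e, G. Malle and R. Rouquier, \emph{Complex reflection groups, braid groups, Hecke algebras}, J. Reine Angew. Math. \textbf{500} (1998), 127--190.

\bibitem{BZH} G. Burde, H. Zieschang and M. Heusener, \emph{Knots}, third edition, De Gruyter, 2014.

\bibitem{Foundations} P. Dehornoy, with F. Digne, E. Godelle, D. Krammer and J. Michel, \emph{Foundations of Garside theory}, EMS Tracts in Mathematics \textbf{22}, 2015.

\bibitem{DP} P. Dehornoy and L. Paris, \emph{Gaussian groups and Garside groups, two generalisations of Artin groups}, Proc. London Math. Soc. (3) \textbf{79} (1999), 569--604.

\bibitem{Gobet} T. Gobet, \emph{Toric reflection groups}, arXiv:2112.03856.

\bibitem{H1} I. Haladjian, \emph{A combinatorial generalisation of rank two complex reflection groups via generators and relations}, arXiv:2404.18277.

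\bibitem{H2} I. Haladjian, \emph{Braid groups of $J$-reflection groups and associated classical and dual Garside structures}, arXiv:2410.18828.

\bibitem{H3} I. Haladjian, \emph{$J$-braid groups are torus necklace groups}, arXiv:2503.13151.

\bibitem{HD} M. Hall and R.~P. Dilworth, \emph{The imbedding problem for modular lattices}, Ann. of Math. (2) \textbf{45} (1944), 450--456.

\bibitem{Picantin} M. Picantin, \emph{Cyclic amalgams, HNN extensions, and Garside one-relator groups}, arXiv:1306.5724.

\bibitem{Rump} W. Rump, \emph{Right $l$-groups, geometric Garside groups, and solutions of the quantum Yang--Baxter equation}, J. Algebra \textbf{439} (2015), 470--510.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
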